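\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{{\mathrm e}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fp}{{\mathfrak p}}
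\newcommand{\fq}{{\mathfrak q}}
\newcommand{\bu}{{\mathbf u}}

\title[An averaging proof of the approximation theorem]
{Intermediate Sums on Polyhedra: An Averaging Proof of the
Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Baldoni--Berline--Vergne approximation theorem says that the lowest
homogeneous components of the discrete generating function of an affine
cone $s+\fc$ are reproduced by Barvinok's linear combination of
intermediate generating functions. For general cones, the known proofs go
through a local Euler--Maclaurin formula or through Fourier series in the
vertex~$s$. We give a short direct proof, valid for every rational cone
$\fc$ and every real vertex~$s$. The error is an integral against a
periodic measure which annihilates averages along the slicing subspaces.
The indicator function of the cone can therefore be replaced by an average
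of its mixed differences, and these vanish except near the faces of small
dimension. A geometric series then bounds the error.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fp$ be a rational polytope in $V=\R^d$. The volume of a large dilate
$t\fp$ approximates its number of integer points, for a reason that goes
back to Gauss: a unit cube which stays away from the boundary contributes
the same amount to both. We show in this article that the approximations of
higher order discovered by Barvinok \cite{Barvinok} have an explanation of
the same kind.

\subsection{Intermediate sums and the approximation theorem}

Given a rational subspace $L$, one can cut $\fp$ by the translates of $L$
through integer points and add up the volumes of the slices. Barvinok
proved that a suitable linear combination of these \emph{intermediate sums}
has the same $k+1$ highest Ehrhart coefficients as the number of integer
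points. The combination runs over a family $\CL$ of subspaces which is
closed under sum and contains the directions of the faces of codimension
$\leq k$. Its coefficients $\rho(L)$ come from inclusion--exclusion.

The local form of this result concerns an affine cone $s+\fc$. Integrating
$\e^{\la\xi,x\ra}$ over its slices gives a meromorphic function
$S^L(s+\fc)(\xi)$, which for $L=\{0\}$ is the discrete generating function
$S(s+\fc)(\xi)$. The \emph{approximation theorem}
(Theorem~\ref{th:main} below) states that \emph{the difference
\begin{equation}\label{eq:error}
S(s+\fc)(\xi)-\sum_{L\in\CL}\rho(L)S^L(s+\fc)(\xi)
\end{equation}
has no homogeneous component of degree $\leq -d+k$.} Its applications to
weighted and multi-parameter Ehrhart quasi-polynomials are developed in
\cite{Highest,Three}.

Baldoni, Berline and Vergne \cite{BBV} proved the theorem for rational $s$,
by extending the local Euler--Maclaurin formula of \cite{BV} to the
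functions $S^L$. For a simplicial cone and the family of its own faces,
there is a simple proof in \cite[Section~4]{Highest}. The statement for all
cones and all real $s$ is Theorem~4.7 of Baldoni, Berline, De Loera,
K\"oppe and Vergne \cite{II}, whose proof, like Barvinok's, uses Fourier
analysis. There, signed decompositions into cones adapted to $L$, and then
into unimodular cones, yield the bidegree structure and the Fourier series
in $s$ of each homogeneous component. An induction based on Stokes' formula
gives the theorem for almost all $s$. The remaining $s$ are reached by a
one-sided continuity property, which rests on Montel's theorem.

\subsection{First contribution: A proof by averaging}

Our proof needs none of these steps. It treats the given cone and the given
vertex directly, and it consists of two observations.

First, \eqref{eq:error} is the integral of $\e^{\la\xi,x\ra}$ over $s+\fc$
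against a periodic signed measure $\nu$. For $L\in\CL$, the average of a
function over a lattice cell of $L$ has $\nu$-integral zero
(Lemma~\ref{lemma:patch}). So we may subtract any multiple of such an
average from the integrand. With the right multiple, this replaces the
indicator function of the cone by an average of its differences in
directions of $L$.

Second, if we take one such difference for each $L\in\CL$, the result
vanishes outside a bounded neighborhood of the faces of dimension $<d-k$
(Proposition~\ref{prop:support}). Indeed, everywhere else the cone is
locally invariant along some $L\in\CL$. The integral of $\e^{t\la\xi,x\ra}$
over this neighborhood is $O(t^{-d+k+1})$ as $t\to0$, and this is the
theorem.

These observations are the counterparts in $V$ of the two facts about
frequencies on which \cite{Barvinok} and \cite{II} rely: patching removes
the frequencies orthogonal to some $L\in\CL$, and the other frequencies
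only see small faces (\cite[Theorem~3.2]{Barvinok},
\cite[Proposition~4.8]{II}). The combinatorial identity in
Lemma~\ref{lemma:patch} is from \cite[Section~3]{BBV}. Products of
difference operators are a familiar way to shrink supports in the theory of
vector partition functions \cite{DPV}, and lattice cells of the faces are
used by Ring and Sch\"urmann \cite{RS} to construct local formulas for
Ehrhart coefficients. We know of no earlier proof of the approximation
theorem along these lines.

\subsection{Second contribution: Poles and Poisson formula}

The same periodic measures give the meromorphic continuation of
$S^L(s+\fc)$ and the location of its poles in a few lines
(Lemma~\ref{lemma:poles}), so that no result on intermediate sums has to be
quoted. They also give a short proof of the Poisson formula of \cite{II}.
We record it in Section~\ref{sect:poisson}, although the approximation
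theorem no longer depends on it. The bidegree theorem of \cite{II} is
neither used nor reproved.

\section{Intermediate generating functions $S^L(s+\fc)(\xi)$}

\subsection{Notations}

We keep the notations of \cite{II}. Thus $V$ is a real vector space of
dimension $d$ with a lattice $\Lambda$, and $\Lambda^*\subset V^*$ is the
dual lattice. All subspaces $L\subseteq V$ are rational, and
$L^\perp\subseteq V^*$ is the annihilator of $L$. A \emph{cone} is a
rational convex polyhedral cone of any dimension. It is \emph{pointed} if
it contains no line. The linear span of a face $\ff$ is $\lin(\ff)$, and
the codimension of $\ff$ is $d-\dim\ff$. We write $[E]$ for the indicator
function of a set $E$, $\N=\{0,1,2,\dots\}$, and
$\e_\xi(x)=\e^{\la\xi,x\ra}$.

Let $\CM_\ell(V^*)$ be the ring of quotients of a function holomorphic near
$0\in V^*_\C$ by a product of nonzero linear forms. The \emph{homogeneous
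components} of $\phi\in\CM_\ell(V^*)$ are the rational functions
$\phi_{[m]}$ in the Laurent expansion
$\phi(t\xi)=\sum_m t^m\phi_{[m]}(\xi)$. We write
$\phi\in\CM_{[\geq q]}(V^*)$ if $\phi_{[m]}=0$ for all $m<q$.

\subsection{Periodic measures and averages}

For each $L$, choose a basis $w_1,\dots,w_r$ of the lattice $\Lambda\cap L$
and put $\fb_L=\sum_j[0,1\mathclose[\,w_j$. We normalize the Lebesgue
measure of $L$ so that $\fb_L$ has measure $1$, and we define
\[
A_Lf(x)=\int_{\fb_L}f(x+u)\dd u .
\]
For $L=\{0\}$ this is the identity. Let $\mu_L$ be the sum of the Lebesgue
measures of the distinct slices $x+L$, $x\in\Lambda$. It is
$\Lambda$-periodic and finite on bounded sets. The cells $x+\fb_L$,
$x\in\Lambda$, partition $\Lambda+L$, so
\begin{equation}\label{eq:mu}
\int f\dd\mu_L=\sum_{x\in\Lambda}A_Lf(x).
\end{equation}
Call a real Borel function \emph{summable} if it is locally bounded and
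integrable for every $\mu_L$.

\begin{lemma}\label{lemma:haar}
If $f$ is summable, then so is $A_{L'}f$, and
\[
\int A_{L'}f\dd\mu_L=\int f\dd\mu_{L+L'} .
\]
\end{lemma}

\begin{proof}
We may assume $f\geq0$. Consider $F(u)=\sum_{x\in\Lambda}f(x+u)$ as a
function on the torus $V/\Lambda$, and let $T_L$ be the subtorus which is
the image of $L$. By \eqref{eq:mu}, the right side is the mean of $F$ over
$T_{L+L'}$, and the left side is the mean of $F(u+u')$ over
$T_L\times T_{L'}$. These agree, because addition is a surjective
homomorphism $T_L\times T_{L'}\to T_{L+L'}$ and thus maps Haar probability
measure to Haar probability measure.
\end{proof}

\subsection{Case of a pointed cone}\label{sect:cone}

Let $\fc$ be pointed, with edge generators $v_1,\dots,v_N\in\Lambda$. The
set
\[
U=\{\,\xi\in V^*:\la\xi,v_j\ra<0\text{ for all }j\,\}
\]
is open and nonempty. For $J\subseteq\{1,\dots,N\}$ put
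$\Gamma_J=\sum_{j\in J}\N v_j$. If $\mu$ is a positive $\Lambda$-periodic
measure, $K$ is a bounded Borel set and $\xi\in U$, then summing a
geometric series gives
\begin{equation}\label{eq:geometric}
\int_{K+\Gamma_J}\e_\xi\dd\mu\;\leq\;
\frac{\int_K\e_\xi\dd\mu}{\prod_{j\in J}(1-\e^{\la\xi,v_j\ra})},
\end{equation}
with equality if the sets $K+\sum_{j\in J}n_jv_j$, $n\in\N^J$, are pairwise
disjoint.

We use the standard fact that $\fc$ has a triangulation without new edges
\cite{DRS}. That is, $\fc$ is the disjoint union of sets
$\sum_{j\in J}\R_{>0}v_j$, where $J$ runs over a family $\CT$ of subsets of
$\{1,\dots,N\}$ and each $(v_j)_{j\in J}$ is linearly independent. The
empty set belongs to $\CT$ and accounts for the origin.

\begin{lemma}\label{lemma:poles}
Let $s\in V$. For $\xi\in U$ the function $[s+\fc]\,\e_\xi$ is summable.
The integral
\[
S^L(s+\fc)(\xi)=\int_{s+\fc}\e_\xi\dd\mu_L
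\]
extends meromorphically to $V^*_\C$, and its product with
$\prod_{j=1}^N\la\xi,v_j\ra$ is holomorphic near $0$.
\end{lemma}

\begin{proof}
Put $\fq_J=\sum_{j\in J}\mathopen]0,1]\,v_j$. For $J\in\CT$, the translates
of $\fq_J$ by $\Gamma_J$ partition $\sum_{j\in J}\R_{>0}v_j$. The equality
case of \eqref{eq:geometric} gives
\begin{equation}\label{eq:cells}
S^L(s+\fc)(\xi)=\sum_{J\in\CT}
\frac{\int_{s+\fq_J}\e_\xi\dd\mu_L}
{\prod_{j\in J}(1-\e^{\la\xi,v_j\ra})},
\end{equation}
and the numerators are entire functions of $\xi$.
\end{proof}

\begin{definition}
The element $S^L(s+\fc)\in\CM_\ell(V^*)$ is the \emph{intermediate
generating function} of $s+\fc$. If $\fc$ contains a line, one sets
$S^L(s+\fc)=0$. In both cases
$M^L(s,\fc)(\xi)=\e^{-\la\xi,s\ra}S^L(s+\fc)(\xi)$. The superscript is
omitted when $L=\{0\}$.
\end{definition}

These are the functions of \cite{BBV,II}. The statement on poles in
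Lemma~\ref{lemma:poles} is deduced from the Euler--Maclaurin expansion in
\cite{BBV}, and from the Poisson formula in \cite{II}.

\section{Barvinok's patched generating functions. Proof of the
approximation theorem}

\subsection{The measure associated with a family of slicing subspaces}

Let $\CL$ be a finite family of subspaces of $V$, closed under sum. Its
\emph{patching function} $\rho$ is defined by
\begin{equation}\label{eq:rho}
\Bigl[\bigcup_{L\in\CL}L^\perp\Bigr]=\sum_{L\in\CL}\rho(L)[L^\perp].
\end{equation}
It exists, as one sees by expanding $1-\prod_{L\in\CL}(1-[L^\perp])$. It is
unique because indicator functions of distinct subspaces are linearly
independent. (Evaluate a nontrivial relation at a generic point of a
maximal subspace occurring in it.) We put
\[
S^\CL=\sum_{L\in\CL}\rho(L)S^L,\qquad
M^\CL=\sum_{L\in\CL}\rho(L)M^L,\qquad
\nu=\mu_{\{0\}}-\sum_{L\in\CL}\rho(L)\mu_L .
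\]

\begin{lemma}\label{lemma:patch}
If $L_0\in\CL$ and $f$ is summable, then $\int A_{L_0}f\dd\nu=0$.
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:rho} by $[L_0^\perp]$ gives
$[L_0^\perp]=\sum_L\rho(L)[(L+L_0)^\perp]$. By linear independence, the
coefficients of each subspace on the two sides agree. Hence
$\mu_{L_0}=\sum_L\rho(L)\mu_{L+L_0}$, which is the assertion by
Lemma~\ref{lemma:haar}.
\end{proof}

\subsection{Approximation of the generating function of a cone}

\begin{theorem}[\cite{BBV}, {\cite[Theorem~4.7]{II}}]\label{th:main}
Let $\fc$ be a rational cone and $0\leq k\leq d$. Suppose that the finite
family $\CL$ of rational subspaces is closed under sum and contains
$\lin(\ff)$ whenever $\ff$ is a face of $\fc$ of codimension $\leq k$.
Then, for every $s\in V$, both
\[
S(s+\fc)-S^\CL(s+\fc)\qquad\text{and}\qquad M(s,\fc)-M^\CL(s,\fc)
\]
belong to $\CM_{[\geq-d+k+1]}(V^*)$.
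\end{theorem}

If $\fc$ contains a line, all these functions are zero. So we assume that
$\fc$ is pointed and use the notations of Section~\ref{sect:cone}.

For $u\in V$ let $\nabla_ug(x)=g(x)-g(x+u)$. These operators commute. For a
tuple $\bu=(u_L)\in\prod_{L\in\CL}\fb_L$, we define the \emph{mixed
difference} $\nabla_\bu=\prod_{L\in\CL}\nabla_{u_L}$.

\begin{proposition}\label{prop:support}
There is a compact set $K$ such that, for every $\bu$, the function
$\nabla_\bu[\fc]$ vanishes outside $\bigcup_{|J|<d-k}(K+\Gamma_J)$.
\end{proposition}

\begin{proof}
Let $B=\sum_{L\in\CL}\overline{\fb_L}$. Each $\fb_L$ contains $0$, so
$\nabla_\bu g(x)$ depends only on the values of $g$ on $x+B$. Describe
$\fc$ by inequalities $\la\alpha,\cdot\ra\geq0$, with $\alpha$ in a finite
set $\CA\subset\Lambda^*$. Choose $R\geq1$ such that every $\alpha\in\CA$
is bounded in absolute value by $R$ on $B-B$, and put
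$K=\sum_{j=1}^N[0,R]\,v_j-B$.

Suppose that $\nabla_\bu[\fc](x)\neq0$. Then $x+B$ contains a point
$y\in\fc$. Write $y$ as a positive combination $\sum_jt_jv_j$ of linearly
independent edge generators, and let $J=\{j:t_j\geq R\}$. Then
$x\in K+\Gamma_J$, and it remains to show that $|J|<d-k$.

Assume $|J|\geq d-k$. Let $\CA_0$ be the set of $\alpha\in\CA$ which vanish
on all $v_j$, $j\in J$. The face of $\fc$ cut out by $\CA_0$ contains these
vectors, so it has codimension $\leq k$ and its span $L_0$ belongs to
$\CL$. If $\alpha\in\CA\setminus\CA_0$, then $\la\alpha,v_j\ra\geq1$ for
some $j\in J$. Hence $\la\alpha,y\ra\geq R$, and $\alpha\geq0$ on all of
$x+B$. On $x+B$, therefore, $[\fc]$ agrees with the indicator function $g$
of the cone defined by the inequalities of $\CA_0$ alone. But $g$ is
invariant under translation by $L_0$, so $\nabla_{u_{L_0}}g=0$. Thus
$\nabla_\bu[\fc](x)=\nabla_\bu g(x)=0$, a contradiction.
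\end{proof}

\begin{example}
Let $\fc$ be the positive quadrant of $\R^2$, with $\Lambda=\Z^2$ and
$k=1$. Take for $\CL$ the two axes and the plane. The difference of $[\fc]$
along $(a,0)$, $a\geq0$, is supported on a strip along the vertical edge. A
second difference, along $(0,b)$, $b\geq0$, leaves only the rectangle
$[-a,0\mathclose[\times[-b,0\mathclose[$. Accordingly, the error has no
component of negative degree. Here it can be written out:
\[
(S-S^\CL)(s+\fc)(\xi)=\prod_{j=1}^2
\Bigl(\frac{\e^{\lceil s_j\rceil\xi_j}}{1-\e^{\xi_j}}
+\frac{\e^{s_j\xi_j}}{\xi_j}\Bigr).
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\phi=S(s+\fc)-S^\CL(s+\fc)$. Fix $\xi\in U$ and put
$f=[s+\fc]\,\e_\xi$, so that $\phi(\xi)=\int f\dd\nu$. For $L\in\CL$, let
$c_L>0$ be the constant for which $\mathrm d\pi_L(u)=c_L\e_\xi(u)\dd u$ is
a probability measure on $\fb_L$.

By Lemmas~\ref{lemma:haar} and~\ref{lemma:patch}, the operator $1-c_LA_L$
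preserves summable functions and their $\nu$-integrals. By the choice of
$c_L$, it satisfies
\[
(1-c_LA_L)(g\,\e_\xi)=\e_\xi\int\nabla_ug\dd\pi_L(u)
\]
for every bounded Borel function $g$. Applying these operators to $f$, one
for each $L\in\CL$, we obtain
\[
\phi(\xi)=\int G\,\e_\xi\dd\nu,\qquad\text{where}\quad
G=\int\nabla_\bu[s+\fc]\prod_{L\in\CL}\mathrm d\pi_L(u_L).
\]
The function $G$ is an average of mixed differences of $[s+\fc]$. So
$|G|\leq2^{|\CL|}$, and by Proposition~\ref{prop:support} it vanishes
outside the sets $s+K+\Gamma_J$ with $|J|<d-k$. Now \eqref{eq:geometric},
for the measure $\mu=\mu_{\{0\}}+\sum_L|\rho(L)|\mu_L$, gives
\[
|\phi(\xi)|\leq2^{|\CL|}\sum_{|J|<d-k}
\frac{\int_{s+K}\e_\xi\dd\mu}{\prod_{j\in J}(1-\e^{\la\xi,v_j\ra})}
\qquad(\xi\in U).
\]

Neither $K$ nor $\mu$ depends on $\xi$, and each denominator has at most
$d-k-1$ factors. Replacing $\xi$ by $t\xi$, we find that
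$\phi(t\xi)=O(t^{-d+k+1})$ as $t\to0^+$. Hence, for $m\leq-d+k$, the
rational function $\phi_{[m]}$ vanishes on the nonempty open set $U$, and
so it is zero. The same estimate holds for
$\e^{-\la\xi,s\ra}\phi(\xi)=M(s,\fc)(\xi)-M^\CL(s,\fc)(\xi)$.
\end{proof}

\begin{remark}
In Proposition~\ref{prop:support}, it is enough that the span of each face
of codimension $\leq k$ \emph{contain} a member of $\CL$. So the theorem
holds under this weaker hypothesis. In particular, the faces of codimension
exactly $k$ suffice, as in \cite{Barvinok,BBV}.
\end{remark}

\section{Poisson summation formula}\label{sect:poisson}

We close with the Fourier series of the $\Lambda$-periodic function
$s\mapsto M^L(s,\fc)$. Write $I(\fc)=S^V(\fc)$. If $\fc$ is pointed, this
is the meromorphic continuation of $\int_\fc\e_\xi(x)\dd x$, an integral
which converges when the real part of $\xi$ lies in~$U$.

\begin{theorem}[{\cite[Theorem~3.1]{II}}]
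For every cone $\fc$, every subspace $L$ and every $m\in\Z$, the function
$s\mapsto M^L(s,\fc)_{[m]}$ is bounded, with values in a finite-dimensional
space of rational functions. In the $L^2$-sense on $V/\Lambda$,
\[
M^L(s,\fc)_{[m]}(\xi)=\sum_{\gamma\in\Lambda^*\cap L^\perp}
\e^{2i\pi\la\gamma,s\ra}\bigl(I(\fc)(\xi+2i\pi\gamma)\bigr)_{[m]} .
\]
\end{theorem}

\begin{proof}
We may assume that $\fc$ is pointed. Let $\xi\in U$ and $f=[\fc]\,\e_\xi$.
By \eqref{eq:mu}, $M^L(s,\fc)(\xi)=\sum_{x\in\Lambda}A_Lf(x-s)$. For
$\gamma\in\Lambda^*$, unfolding this sum gives
\begin{align*}
\int_{V/\Lambda}\e^{-2i\pi\la\gamma,s\ra}M^L(s,\fc)(\xi)\dd s
&=\int_{\fb_L}\e^{-2i\pi\la\gamma,u\ra}\dd u
\int_V\e^{2i\pi\la\gamma,y\ra}f(y)\dd y\\
&=[L^\perp](\gamma)\,I(\fc)(\xi+2i\pi\gamma).
\end{align*}
Multiply both sides by $P(\xi)=\prod_{j=1}^N\la\xi,v_j\ra$. By
\eqref{eq:cells} and the periodicity of $\mu_L$, the function
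$P(\xi)M^L(s,\fc)(\xi)$ is holomorphic and bounded on a fixed ball around
$0\in V^*_\C$, uniformly in $s$. The identity therefore extends to this
ball. By Cauchy's formula, the Taylor coefficients in $\xi$ are bounded in
$s$ and may be taken under the integral sign. Taking the terms of degree
$m+N$ and dividing by $P$ gives the stated Fourier coefficients.
\end{proof}

\end{document}
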